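\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\tilde{\widetilde}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\I{\mathbb{I}}
\def\env{\mathrm{env}}
\def\eps{\varepsilon}
\def\H{\mathcal{H}}
\def\K{\mathcal{K}}
\def\V{\mathcal{V}}

\title{A short proof of the stability of K-theory for operator systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of van Suijlekom's theorem that the $K_0$-group of a unital operator system is unchanged by tensoring with the compact operators. The two semigroups of hermitian forms to be compared turn out to be the set of path components of one open subset of a normed space, exhausted in two different ways. No estimates on spectral gaps are needed. Invariance under Morita equivalence and under matrix amplification follow as corollaries.
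\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In \cite{Sui24} van Suijlekom extended K-theory from $C^*$-algebras to operator systems, replacing projections by hermitian forms. The theory has since been supplemented with higher groups \cite{Sui24b} and computed for Toeplitz and graph operator systems \cite{Sui26}. Its main structural result is the stability theorem \cite[Theorem 28]{Sui24}: for every unital operator system $E$,
$$
\tilde K_0(\K \otimes E) \cong K_0(E).
$$
Together with \cite{EKT21}, this makes $K_0$ a Morita invariant.

The only earlier proof that we know of is the original one, which passes through the systems $M_N(E)$. It first establishes matrix stability, by shuffles and Whitehead's Lemma. It then compares the unital and non-unital theories of $M_N(E)$, compatibly with the corner embeddings. Finally it lets $N \to \infty$, proving injectivity by a commutator estimate for compressed homotopies and surjectivity by perturbation bounds for the gap of a form.

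We replace these steps by one observation. A form over $E$ and, after normalizing its scalar part, a form over $\K \otimes E$ are both invertible self-adjoint operators $1+x$, with $x$ a limit of finite matrices over $E$. The admissible $x$ make up an open set $\Omega$ in a normed space. Exhausting this space by finite matrices gives the semigroup of $E$, and exhausting it by the spaces $M_n(\K \otimes E)$ gives the semigroup of $\K\otimes E$. Since balls are convex, both exhaustions compute $\pi_0(\Omega)$.

The ingredients have well-known antecedents. Lemma \ref{lma:dense} is the elementary $\pi_0$-version of a principle of Palais \cite{Pal66}, and approximation arguments of this kind are standard for inductive limits in K-theory \cite{Bla98}. The $C^*$-envelope of a stabilization was determined by Connes and van Suijlekom \cite[Proposition 2.37]{CS20}; see also \cite[Section 2]{EKT21}. The isomorphism itself comes from the corner embedding, as in \cite{Sui24}. What we add is the use of two exhaustions of a single set. Of \cite{Sui24} we use only the definitions.

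Sections \ref{sect:background} and \ref{sect:unital} fix terminology. In Section \ref{sect:stab} we check that forms over $\K \otimes E$ may be treated as concrete invertible operators, a point on which the original argument also relies, and then prove the theorem.

\section{Background on operator systems}
\label{sect:background}
Our general reference is \cite{Pau02}. Let $(E,e)$ be a unital operator system, not necessarily complete, and let $e_n$ be the unit of $M_n(E)$. We assume $E \neq \{0\}$, since otherwise both groups in the theorem are trivial.

By Hamana's theorem \cite{Ham79}, $E$ is a generating operator subsystem of a unital $C^*$-algebra $C^*_\env(E)$ with the following property: for every unital complete isometry $j$ of $E$ into a $C^*$-algebra, there is a $*$-homomorphism $C^*(j(E)) \to C^*_\env(E)$ sending $j(x)$ to $x$ for all $x \in E$. In particular,
\begin{equation}
\label{eq:env}
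\text{\em a $*$-homomorphism on $C^*_\env(E)$ that is completely isometric on $E$ is injective,}
\end{equation}
because, as a map onto its range, it has a left inverse.

\section{K-theory for unital operator systems}
\label{sect:unital}
We write $\pi_0$ for the set of path components in the norm topology.

\begin{defn}[\cite{Sui24}]
A {\em hermitian form} is a self-adjoint $h \in M_n(E)$ that is invertible in $M_n(C^*_\env(E))$. With $H(E,n)$ the set of these, put
$$
\V(E) = \varinjlim \pi_0(H(E,n)),
$$
the limit being taken along $h \mapsto h \oplus e$. This is an abelian semigroup under direct sum, and $K_0(E)$ is its Grothendieck group.
\end{defn}

\begin{rem}
This is the wording of \cite[Definition 2.1]{Sui26}. In \cite{Sui24} one asks instead for a $g>0$ with $|\phi^{(n)}(h)| \geq g$ for all pure and maximal unital completely positive maps $\phi$ on $E$. The two conditions agree. Indeed, these maps extend to $*$-representations of $C^*_\env(E)$ and completely norm $E$ \cite[Lemma 2.1, Theorem 2.4, Lemma 3.3]{DK15}, so the direct sum of the extensions is faithful by \eqref{eq:env}.
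\end{rem}

\section{Non-unital operator systems and stability of K-theory}
\label{sect:stab}

\subsection{Non-unital operator systems}
Werner's unitization \cite{Wer02} of a non-unital operator system $X$ is the unital operator system $X^\sharp = X \oplus \C$, with unit $(0,1)$, ordered as follows. A self-adjoint pair $(x,a) \in M_n(X) \oplus M_n(\C)$ is positive if and only if
\begin{equation}
\label{eq:werner}
a \geq 0 \quad \text{and} \quad \phi\big((a+\eps)^{-1/2}\, x\, (a+\eps)^{-1/2}\big) \geq -1
\end{equation}
for all $\eps>0$ and all positive functionals $\phi$ on $M_n(X)$ of norm at most one. (Allowing only norm one gives the same condition.)

\begin{defn}[\cite{Sui24}]
Let $\tilde H(X,n)$ consist of the forms $(x,a) \in H(X^\sharp,n)$ whose scalar part $a$ is homotopic to $\I_n$ in $H(\C,n)$, that is, positive definite. Put
$$
\tilde \V(X) = \varinjlim \pi_0(\tilde H(X,n)),
$$
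the limit being taken along $(x,a) \mapsto (x \oplus 0, a \oplus 1)$. The Grothendieck group of this semigroup is $\tilde K_0(X)$.
\end{defn}

Represent $A = C^*_\env(E)$ faithfully and unitally on a Hilbert space $\H$, and let $f_{ij}$ be the matrix units of $\K = \K(\ell^2(\N))$. Then $\K \otimes E$ is the norm closure, in $B(\ell^2(\N) \otimes \H)$, of the finitely supported matrices over $E$. We let $M_n(\K \otimes E)$ and $M_n(\C)$ act on $\C^n \otimes \ell^2(\N) \otimes \H$. The projections $p_N = \I_n \otimes (f_{11}+\dots+f_{NN}) \otimes e$ lie in $M_n(\K \otimes E)$, and $p_N x p_N \to x$ in norm for every $x$ in that space.

\begin{prop}
\label{prop:concrete}
The map $(x,a) \mapsto x+a$ identifies $(\K \otimes E)^\sharp$ with the concrete operator system $S = \K \otimes E + \C 1$, and $C^*_\env(S) = C^*(S)$. Hence a self-adjoint pair $(x,a)$ is a hermitian form if and only if the operator $x+a$ is invertible.
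\end{prop}
\begin{proof}
The diagonal blocks of $x+a$ with respect to the basis of $\ell^2(\N)$ converge to $a$. So $a$ is determined by $x+a$, depends continuously on it, and is positive if $x+a$ is.

A self-adjoint $y \in M_n(\K \otimes E)$ satisfies $1+y \geq 0$ if and only if $\phi(y) \geq -1$ for all $\phi$ as in \eqref{eq:werner}. For ``if'', take vector states. For ``only if'', note that $p_N + p_N y p_N \geq 0$ gives $\phi(p_N y p_N) \geq -\phi(p_N) \geq -1$, and let $N \to \infty$. Thus \eqref{eq:werner} says that $a \geq 0$ and $x+a+\eps \geq 0$ for all $\eps>0$, which is equivalent to $x+a \geq 0$. This proves the first claim.

Let $\pi$ be the canonical surjection from $C^*(S) = \K \otimes A + \C 1$ onto $C^*_\env(S)$. The $*$-homomorphism $c \mapsto \pi(f_{11} \otimes c)$ on $A$ is completely isometric on $E$, hence injective by \eqref{eq:env}. If $b = (b_{ij}) \in \ker \pi$, then $f_{11} \otimes b_{ij} = (f_{1i} \otimes e)\, b\, (f_{j1} \otimes e) \in \ker \pi$, so all $b_{ij}$ vanish. Hence $\pi$ is an isomorphism.
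\end{proof}

\subsection{Stability of $K_0$}

\begin{lma}
\label{lma:dense}
Let $\Omega$ be an open subset of a real normed space, and let $Y_1 \subseteq Y_2 \subseteq \cdots$ be linear subspaces with dense union $D$. Then the natural map $\varinjlim \pi_0(\Omega \cap Y_k) \to \pi_0(\Omega)$ is bijective.
\end{lma}
\begin{proof}
Every open ball $B \subseteq \Omega$ meets $D$, and any two points of $B \cap D$ are joined by a segment in some $\Omega \cap Y_k$. So $B \cap D$ determines one element $c(B)$ of the direct limit. Overlapping balls have a point of $D$ in common, and so determine the same element. Sending $z \in B$ to $c(B)$ therefore defines a locally constant map on $\Omega$, which descends to $\pi_0(\Omega)$. It is the required inverse, since it sends each point of $\Omega \cap D$ to its own class, and each $z \in B$ lies in the same component as $B \cap D$.
\end{proof}

Let $\kappa: E \to \K \otimes E$ be the corner embedding $x \mapsto f_{11} \otimes x$.

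\begin{thm}[Stability of $K_0$]
\label{thm:main}
For every unital operator system $E$, the maps
$$
\Phi: H(E,n) \to \tilde H(\K \otimes E,n), \qquad h \mapsto \big(\kappa^{(n)}(h-e_n), \I_n\big),
$$
induce an isomorphism of semigroups $\V(E) \cong \tilde \V(\K \otimes E)$. In particular, $K_0(E) \cong \tilde K_0(\K \otimes E)$.
\end{thm}
\begin{proof}
Let $I = \N \times \N$. Let $Y$ be the norm closure, in $B(\ell^2(I) \otimes \H)$, of the finitely supported self-adjoint matrices over $E$ with rows and columns indexed by $I$. The set
$$
\Omega = \{ x \in Y : 1+x \text{ is invertible} \}
$$
is open in $Y$. We apply Lemma \ref{lma:dense} to it twice.

First, enumerate $I$ and let $Y_k \subseteq Y$ be the self-adjoint part of $M_k(E)$, placed on the first $k$ indices. The map $h \mapsto h - e_k$ identifies $H(E,k)$ with $\Omega \cap Y_k$, and the connecting maps become inclusions. Hence $\V(E) \cong \pi_0(\Omega)$.

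Second, let $Z_n \subseteq Y$ be the self-adjoint part of $M_n(\K \otimes E)$, placed on the indices $\{1,\dots,n\} \times \N$. By Proposition \ref{prop:concrete}, the map $x \mapsto (x,\I_n)$ identifies $\Omega \cap Z_n$ with the set of forms in $\tilde H(\K \otimes E,n)$ that have scalar part $\I_n$, and again the connecting maps become inclusions. The congruences
$$
x+a \longmapsto a^{-t/2}(x+a)\,a^{-t/2} \qquad (0 \leq t \leq 1)
$$
are a deformation retraction of $\tilde H(\K \otimes E,n)$ onto this set. Hence also $\tilde \V(\K \otimes E) \cong \pi_0(\Omega)$.

It remains to identify the resulting bijection $\V(E) \cong \tilde \V(\K \otimes E)$. A form $h \in H(E,n)$ corresponds to $h-e_n$ placed on the first $n$ indices, while $\Phi(h)$ corresponds to $h-e_n$ placed on $(1,1),\dots,(n,1)$. For large $k$ these two points of $\Omega \cap Y_k$ are conjugate under a permutation matrix in $U(k)$. As $U(k)$ is path connected and acts on $\Omega \cap Y_k$ by conjugation, they lie in the same component. So the bijection is induced by $\Phi$, and it is additive because $\Phi(h \oplus h') = \Phi(h) \oplus \Phi(h')$.
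\end{proof}

\begin{rem}
For fixed $n \geq 1$ we may instead take $I = \{1,\dots,n\} \times \N$, so that $Y = Z_n$. The same argument then gives a bijection $\V(E) \cong \pi_0(\tilde H(\K \otimes E,n))$, without passing to the limit over $n$.
\end{rem}

\begin{corl}
If $E$ and $F$ are Morita equivalent unital operator systems, then $\V(E) \cong \V(F)$ and $K_0(E) \cong K_0(F)$. Likewise $\V(M_N(E)) \cong \V(E)$ and $K_0(M_N(E)) \cong K_0(E)$ for all $N \geq 1$.
\end{corl}
\begin{proof}
By \cite[Theorem 3.8]{EKT21}, Morita equivalence (there called $\Delta$-equivalence) amounts to the existence of a completely positive, completely isometric bijection $\theta: \K \otimes E \to \K \otimes F$. For $F = M_N(E)$ such a map is obtained directly from a bijection $\N \cong \N \times \{1,\dots,N\}$.

The inverse of $\theta$ is completely positive too. Indeed, $\theta$ preserves adjoints because the positive elements span a dense subspace. If $\theta^{(n)}(y)$ is a positive contraction, then $y=y^*$ and $\|p_N - y\| = \|\theta^{(n)}(p_N) - \theta^{(n)}(y)\| \leq 1$, the latter being the distance between two positive contractions. Compressing $p_N - y \leq 1$ gives $p_N y p_N \geq 0$ for all $N$, so $y \geq 0$.

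The semigroup $\tilde \V(X)$ is defined from the matrix norms and the matrix order of $X$ alone. Therefore $\tilde \V(\K \otimes E) \cong \tilde \V(\K \otimes F)$, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Outlook}
The proof uses non-degeneracy only as an open condition that is preserved by congruence with invertible scalar matrices. The $\delta$-gapped elements of \cite{Sui24b} do not form an open set when $\delta>0$, so our argument does not apply to them as it stands. It would be interesting to know whether an equally direct treatment exists in that setting.

\end{document}
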